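\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
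\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\ssm}{ssm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[A character formula for Arthur packets]{A character formula for Arthur packets of graded affine Hecke algebras and $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closed formula, uniform in the root system, for the character of a microlocal Arthur packet of a graded affine Hecke algebra. It expresses every weight multiplicity, and the coefficient of every standard module, as a special value of a Weyl group sum of products over roots. The formula for the coefficients also applies to the stable and endoscopic Arthur characters of any reductive $p$-adic group for which the Langlands correspondence and the Kazhdan-Lusztig identity hold. We also show that the twisted Euler-Poincar\'e pairing of an Arthur module equals that of a tempered module, up to an explicit sign.
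\end{abstract}

\maketitle

\section{Introduction}

This paper gives a closed formula for the characters of Arthur packets, in their microlocal definition \cite{ABV, Vo, CFMMX}, for graded affine Hecke algebras and $p$-adic groups. Arthur packets \cite{Ar} are expected to contain all local components of discrete automorphic representations. Our starting point is the twisted Euler-Poincar\'e pairing of Chan \cite{Ch}, who studied it on tempered modules. That pairing depends only on characters. To compute it on an Arthur packet one therefore needs to understand the character of the packet, and we determine this character completely.

To state the results, let $G$ be a connected complex reductive group with maximal torus $T$, roots $R\supset R^+$ and Weyl group $W$. Let $\HH$ be the graded affine Hecke algebra of $R$ with parameter $k\equiv1$. Let $\psi:\SL_2\times\SL_2\to G$ be a homomorphism whose two neutral elements $h_1,h_2$ lie in $\ft$. Set
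\[ s=\tfrac12(h_1+h_2),\qquad \nu=\tfrac12h_2,\qquad R_i=\{\alpha\in R:\alpha(s)=i\},\]
and let $W_0$ be the Weyl group of $R_0$. The irreducible $\HH$-modules $L_P$ with central character $s$ are indexed by certain simple perverse sheaves $P$ on the eigenspace $\g_1$ of $\ad s$. The parameter $\psi$ determines an orbit $\cO_\psi\subset\g_1$. Let $m_\psi(P)$ be the multiplicity of its conormal variety in the characteristic cycle of $P$, and let $d_P$ be the dimension of the support of $P$. The packet of $\psi$ consists of the $L_P$ with $m_\psi(P)\neq0$, and its character is the virtual module
\[ \eta_\psi=\sum_P(-1)^{d_P-\dim\cO_\psi}\,m_\psi(P)\,[L_P].\]

For $\Sigma\subset R$, define a rational function of $(\lambda,z)\in\ft\times\C$ by
\begin{equation}\label{eqn c}
c_\Sigma(\lambda,z)=\prod_{\alpha\in\Sigma\cap R_0}\frac{\alpha(\lambda)-z}{\alpha(\lambda)}\ \prod_{\alpha\in\Sigma\cap R_1}\frac{\alpha(\lambda)}{\alpha(\lambda)-z}.
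\end{equation}
Let $c_\psi(z)=c_\Sigma(\nu,z)$ for $\Sigma=\{\alpha:\alpha(\nu)>0\}$. For a rational function $f(\lambda,z)$ which can be restricted to the line $\lambda=\nu$, put
\begin{equation}\label{eqn ev}
\ev_\psi(f)=\lim_{z\to1}\frac{f(\nu,z)}{c_\psi(z)} .
\end{equation}
Whenever $\ev_\psi$ is used below, we prove that this quotient is a polynomial in $z$. Our first result is an analogue of the Weyl character formula.

\begin{theorem}[Theorem \ref{thm weights}]\label{thm intro weights}
The formal character of $\eta_\psi$ is
\[ \ch\eta_\psi=\ev_\psi\Big(\sum_{w\in W}c_{w^{-1}R^+}\ e^{ws}\Big),\]
where $\ev_\psi$ is applied to the coefficient of each $e^\gamma$, $\gamma\in Ws$.
\end{theorem}

The second result expands $\eta_\psi$ in standard modules. Let $M\supset T$ be a Levi subgroup with root system $R_M$ of rank $l(M)$. Following the terminology of Heckman-Opdam \cite{HO}, we call $M$ \emph{residual} if $|R_M\cap R_1|=|R_M\cap R_0|+l(M)$. The $W_0$-classes of residual Levi subgroups index the orbits $\cO_M$ in $\g_1$. Hence they index the standard modules $E_{y_M}$, $y_M\in\cO_M$, carried by the full cohomology of the fixed loci of Springer fibres. Let $\nu_M$ be the projection of $s$ to the centre of $\m$. A parabolic subgroup $Q$ with Levi factor $M$ and set of roots $R_Q$ is \emph{adapted} if $\alpha(\nu_M)\le0$ for all $\alpha\in R_Q$. Put
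\begin{equation}\label{eqn b}
b_M(\lambda,z)=(-z)^{l(M)}\,\frac{\prod_{\alpha\in R_M\cap R_0}(\alpha(\lambda)-z)}{\prod_{\alpha\in R_M\cap R_1}(\alpha(\lambda)-z)} .
\end{equation}

\begin{theorem}[Theorem \ref{thm main}, Corollary \ref{cor standard}]\label{thm intro main}
We have $\eta_\psi=\sum_M a(\psi,M)\,[E_{y_M}]$, where $M$ runs over the $W_0$-classes of residual Levi subgroups and, for any adapted $Q$,
\begin{equation}\label{eqn a}
a(\psi,M)=\frac1{|\Stab_{W_0}(R_M)|}\ \ev_\psi\Big(\sum_{w\in W_0}w\big(b_M\,c_{R\setminus R_Q}\big)\Big).
\end{equation}
\end{theorem}

The geometric form of this statement, Theorem \ref{thm main}, applies to every Arthur parameter of every quasi-split $p$-adic group, ramified or not, and includes the action of the component group $A_\psi$. It gives all the endoscopic Arthur characters in terms of standard characters, provided the local Langlands correspondence and the Kazhdan-Lusztig identity \eqref{eqn KL} hold. This is the case for unipotent representations, for example.

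For Speh representations, the expansion in standard modules is the determinantal formula of Tadi\'c \cite{Ta}. For classical groups, M\oe glin constructed Arthur's packets recursively (see \cite{Mo, Xu}). Their agreement with microlocal packets is proved in \cite{CHL}, assuming the twisted Kazhdan-Lusztig hypothesis for general linear groups. In exceptional types, microlocal packets were computed for $G_2$ in \cite{CFZ} and for some parameters of $F_4$ in \cite{BL}. The closest earlier result is that of Ciubotaru-Okada \cite{CO} (see also \cite{CHL}). They show that the numbers $m_\psi(P)$ are uniquely determined by a linear system built from intersection cohomology stalks, the closure order, conormal duality and the Fourier transform, and they solve this system for the exceptional groups. Theorems \ref{thm intro weights} and \ref{thm intro main} give $\eta_\psi$ in closed form, and their only input is the root system with the two vectors $h_1,h_2$. Intersection cohomology is needed only if one wants to decompose the answer into irreducible modules. We know of no earlier closed formula which is valid for all $\psi$ in all types. For $\nu=0$, Theorem \ref{thm intro weights} reduces to the Gauss-Bonnet computation of the weights of tempered modules used by Reeder \cite{Re}.

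Our last result concerns the pairing of \cite{Ch}. The class $\eta_\psi$ is the Euler characteristic of a $\mathbb Z/2$-graded $\HH$-module $\cM_\psi$. Every automorphism $\sigma$ of $G$ which has finite order and fixes $\psi$ acts on $\cM_\psi$. Let $\delta$ be the diagram automorphism induced by $\sigma$. Let $E_e$ be the tempered module attached to the restriction of $\psi$ to the diagonal $\SL_2$, and let $N_\psi$ be the normal space to $\cO_\psi$.

\begin{theorem}[Theorem \ref{thm EP}]\label{thm intro EP}
For every finite-dimensional $\HH\rtimes\langle\delta\rangle$-module $Y$,
\[ \EP^\delta_{\HH}(Y,\cM_\psi)=(-1)^{\dim N_\psi^\sigma}\,\EP^\delta_{\HH}(Y,E_e).\]
\end{theorem}

The proof of the character formula has two steps. First we compute the equivariant Chern-Schwartz-MacPherson class of every orbit in $\g_1$. This is the equivariant class of a characteristic cycle, so it is a combination of the classes of many conormal varieties. Then we separate one term from the others. The conormal variety of $\cO_\psi$ contains a point which lies on no other conormal variety and is fixed by a one-dimensional torus. After a common factor is removed, restriction to this torus kills all the other terms.

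Several ideas are borrowed. Restricting equivariant classes to stabilizers is the method of Feh\'er-Rim\'anyi \cite{FRW}, and the first step is parallel to Rim\'anyi's shuffle formulas for Dynkin quivers \cite{Ri}. For the vertex of an ordinary cone, the second step is close to Aluffi's formula for the Euler obstruction \cite{Al}, which was applied to orbits in \cite{Zh}. The multiplicity one argument behind Theorem \ref{thm intro EP} is modelled on the good Lagrangians of \cite{SKKO}.

The paper is arranged as follows. Section \ref{s prelim} recalls Arthur parameters, microlocal stalks and the geometric construction of $\HH$-modules. Section \ref{s csm} computes the characteristic classes of the orbits. Section \ref{s formula} proves Theorems \ref{thm intro weights} and \ref{thm intro main} and works out two examples. Section \ref{s EP} treats the twisted Euler-Poincar\'e pairing.

\section{Preliminaries}\label{s prelim}

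\subsection{Gradings and basic notation}\label{ss notation}
Sheaves and cohomology have complex coefficients. The trace of an endomorphism of a complex is the alternating sum of its traces on cohomology. Lie algebras are denoted by gothic letters, and $\fz(\cdot)$ denotes the centre.

Let $s\in\ft$ be a rational cocharacter. For an $\ad s$-stable subspace $\mathfrak a\subset\g$, let $\mathfrak a_i$ be the $i$-eigenspace. The centralizer $G_0$ of $s$ is connected, with roots $R_0$ and Weyl group $W_0$. For a subgroup $H\subset G$ we write $H_0=H\cap G_0$.

We use two standard facts \cite{Vi, Lu3}. The group $G_0$ has finitely many orbits on $\g_1$; the open one is denoted by $\g_1^\circ$. Every $y\in\g_1$ belongs to a \emph{homogeneous} $\mathfrak{sl}_2$-triple $(y,h,f)$, meaning that $h\in\g_0$ and $f\in\g_{-1}$; the zero triple is allowed. The semisimple element $\nu_y=s-h/2$ commutes with the triple. If $\nu_y$ is central in $\g$, then $[\g_0,y]=\g_1$ by $\mathfrak{sl}_2$-theory, and so $y\in\g_1^\circ$.

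Let $\kappa$ be the Killing form. It identifies $T^*\g_1$ with $\g_1\times\g_{-1}$. The conormal space of an orbit at $y$ is $\{\xi\in\g_{-1}:[y,\xi]=0\}$. Writing $\Lambda_\cO$ for the closure of the conormal bundle of $\cO$, we have
\begin{equation}\label{eqn commuting}
\{(y,\xi)\in\g_1\times\g_{-1}:[y,\xi]=0\}=\bigcup_\cO\Lambda_\cO .
\end{equation}
The same holds if $\kappa$ is replaced by any invariant symmetric form which is nondegenerate on $[\g,\g]$.

\subsection{Arthur parameters}
Let $\psi:\SL_2\times\SL_2\to G$ be a homomorphism, with commuting triples $(e_i,h_i,f_i)$ and $h_i\in\ft$. Define $s$ and $\nu$ as in the introduction. Then $e_i\in\g_1$ and $f_i\in\g_{-1}$. Set
\[ \cO_\psi=G_0\cdot e_1,\qquad N_\psi=\g_1\cap\ker(\ad f_1),\qquad e=e_1+e_2 .\]
We have $\g_1=[\g_0,e_1]\oplus N_\psi$ and $e\in\g_1^\circ$. Part (2) of the next lemma is known \cite{ABV, CFMMX}.

\begin{lemma}\label{lem arthur}
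\begin{enumerate}
\item The eigenvalues $d$ of $\ad\nu$ on $N_\psi$ are positive. Counting them with multiplicity, $\prod_d(1-z/d)=c_\psi(z)^{-1}$.
\item The $G_0$-orbit of $(e_1,f_2)$ has dimension $\dim\g_1$. Hence $(e_1,f_2)\in\Lambda_\cO$ only for $\cO=\cO_\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\g(p,q)$ be the joint eigenspaces of $\ad(h_1/2)$ and $\ad(h_2/2)$. The map $\ad e_1:\g(-q,q)\to\g(1-q,q)$ is surjective for $q\le0$ and injective for $q>0$. So $q$ does not occur on $N_\psi$ if $q\le 0$, and it occurs with multiplicity $\dim\g(1-q,q)-\dim\g(-q,q)$ if $q>0$. This gives (1).

The centralizer of $e_1$ in $\g_0$ is $\bigoplus_{p\ge0}\g(p,-p)^{e_1}$, and the conormal space at $e_1$ is $\bigoplus_{p\ge0}\g(p,-p-1)^{e_1}$. For fixed $p$, the space $\bigoplus_q\g(p,q)^{e_1}$ is a module for the second $\mathfrak{sl}_2$. Since $-p-1<0$, the map $\ad f_2$ sends the centralizer onto the conormal space. This gives the dimension in (2). Each $\Lambda_\cO$ is $G_0$-stable and irreducible of that dimension. So any $\Lambda_\cO$ which contains $(e_1,f_2)$ is the closure of its orbit.
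\end{proof}

\subsection{Characteristic cycles and microlocal stalks}
Let $\CC(\varphi)$ be the characteristic cycle of a constructible function $\varphi$ on a smooth variety $X$. It is normalized by $\CC(1_Y)=(-1)^{\dim Y}[T_Y^*X]$ for smooth closed $Y$, and extended linearly to complex-valued functions. For a $G_0$-invariant function on $\g_1$, define numbers $\chi_\cO(\varphi)$ by
\[ \CC(\varphi)=\sum_\cO(-1)^{\dim\cO}\chi_\cO(\varphi)\,[\Lambda_\cO],\]
and put $\chi_\psi=\chi_{\cO_\psi}$. Choose a Hermitian norm on $N_\psi$ and $0<\epsilon'\ll\epsilon\ll1$. Set
\[ \mathcal D_\psi=\{e_1+v:v\in N_\psi,\ \|v\|\le\epsilon\},\qquad \cL_\psi=\{e_1+v\in\mathcal D_\psi:\kappa(f_2,v)=\epsilon'\}.\]
A \emph{constructible complex} will mean a bounded complex on $\g_1$ whose cohomology sheaves are local systems of finite rank on each orbit. Its \emph{microlocal stalk} is
\[ \Phi_\psi\cF=R\Gamma(\mathcal D_\psi,\cL_\psi;\cF).\]
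By Lemma \ref{lem arthur}(2), the covector $f_2$ is nondegenerate, so $\cL_\psi$ is the complex link of $\cO_\psi$. Stratified Morse theory (\cite{GM}, \cite[Chapter 5]{Sch}, \cite[Chapter 24]{ABV}) gives
\begin{equation}\label{eqn link}
\chi_\psi(\varphi)=\varphi(e_1)-\int_{\cL_\psi}\varphi\,d\chi ,
\end{equation}
where the integral is taken against the compactly supported Euler characteristic. It also shows that for perverse $P$ the cohomology of $\Phi_\psi P$ lies in degree $-\dim\cO_\psi$ and has dimension $m_\psi(P)$.

\begin{notation}
A \emph{symmetry} of $\psi$ is an automorphism $\sigma$ of $G$ of finite order with $\sigma\circ\psi=\psi$. The identity component $G^\sigma$ of its fixed group is reductive and contains the image of $\psi$. Objects attached to the pair $(G^\sigma,\psi)$ carry a superscript $\sigma$, as in $\chi^\sigma_\psi$, $\ev_\psi^\sigma$ and $a^\sigma(\psi,M)$.
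\end{notation}

The following is a form of the fixed point formula of \cite[Chapter 25]{ABV}. We include the proof because we need it for an arbitrary morphism $\tau$.

\begin{lemma}\label{lem fixed}
Let $\sigma$ be a symmetry of $\psi$, let $\cF$ be a constructible complex, and let $\tau:\cF\to\sigma^*\cF$ be a morphism. The function $\varphi_\tau(y)=\tr(\tau,\cF_y)$ on $\g_1^\sigma$ is $G_0^\sigma$-invariant, and $\tr(\tau,\Phi_\psi\cF)=\chi_\psi^\sigma(\varphi_\tau)$.
\end{lemma}

\begin{proof}
A $G_0^\sigma$-orbit in $\g_1^\sigma$ is connected, and over it $\tau$ induces endomorphisms of local systems. Their traces are constant, which proves the first assertion.

Take the norm on $N_\psi$ to be $\sigma$-invariant. Choose a $\sigma$-invariant triangulation of the compact semialgebraic set $\cL_\psi$, compatible with the orbits. After subdividing, every simplex preserved by $\sigma$ is fixed pointwise. For each $j$, the cohomology of $\cL_\psi$ with coefficients in $\mathcal H^j\cF$ is computed by a cochain complex with one summand for each simplex. Only the fixed simplices contribute to the trace of $\tau$. Hence
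\[ \tr(\tau,R\Gamma(\cL_\psi;\cF))=\int_{\cL_\psi^\sigma}\varphi_\tau\,d\chi .\]
Moreover $R\Gamma(\mathcal D_\psi;\cF)=\cF_{e_1}$. The set $\cL_\psi^\sigma$ is the complex link for $(G^\sigma,\psi)$, formed with the restriction of $\kappa$ to $\g^\sigma$. The lemma follows from \eqref{eqn link} for $G^\sigma$.
\end{proof}

\subsection{Graded affine Hecke algebras}\label{ss hecke}
Let $V=\ft^*$. The algebra $\HH$ is $\C[W]\otimes S(V)$ as a vector space. Both factors are subalgebras, and
\[ t_{s_\alpha}v-s_\alpha(v)t_{s_\alpha}=\langle v,\alpha^\vee\rangle\qquad(v\in V,\ \alpha\text{ simple}).\]
For a finite-dimensional module $X$, let $X_\gamma$ be the generalized weight space of $\gamma\in\ft$, and let $\ch X=\sum_\gamma(\dim X_\gamma)e^\gamma$. The map $\ch$ is injective on the complexified Grothendieck group \cite[Theorem 5.5]{EM}. If $\sigma$ is a module automorphism of $X$ of finite order, put $[X]_\sigma=\sum_\zeta\zeta\,[\ker(\sigma-\zeta)]$.

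We recall the geometric construction of modules (\cite{Lu1}, \cite[Sections 8 and 10]{Lu2}; see also \cite[Chapter 8]{CG}). Let $B\supset T$ be the Borel subgroup with roots $-R^+$, and let $\cB$ be the variety of Borel subalgebras. Let $\pi$ be the Springer resolution of the nilpotent cone, with fibres $\cB_y$. Let $c\in\C^\times$ act on $\g$ by $c^{-1}$, and let $A_s\subset G\times\C^\times$ be the torus with Lie algebra $\C(s,1)$. Its fixed points in $\g$ form $\g_1$. Write $H^*_{A_s}(\mathrm{pt})=\C[r]$ with $r(s,1)=1$. For compact semialgebraic sets $X'\subset X\subset\g_1$, the space
\[ E_s(X,X')=H^*_{A_s}(X,X';\pi_*\C)/(r-1)\]
is a $\mathbb Z/2$-graded $\HH$-module with central character $s$. Here $V$ acts by equivariant Chern classes of line bundles on $\cB$. The group $W$ acts through the Springer action on $\pi_*\C$, normalized so that a regular nilpotent element gives the sign representation. The construction is natural under automorphisms of $G$ which fix $s$.

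The Borel subalgebras containing $s$ form finitely many $G_0$-orbits $\cB_\gamma$, $\gamma\in Ws$, where $\cB_{ws}$ is the orbit of $w^{-1}\fb$. Let $K_\gamma$ be the direct image on $\g_1$ of the constant sheaf on $\{(y,\fb')\in\g_1\times\cB_\gamma:y\in\fb'\}$. The localization theorem gives
\begin{equation}\label{eqn weight space}
E_s(X,X')_\gamma\cong H^*(X,X';K_\gamma).
\end{equation}
The complex $\bigoplus_\gamma K_\gamma$ is a sum of shifts of simple $G_0$-equivariant perverse sheaves $P$. Let $L_P$ be the total multiplicity space of $P$. The nonzero $L_P$ are the irreducible $\HH$-modules with central character $s$.

The \emph{standard module} $E_y=E_s(\{y\},\emptyset)$ has a filtration, stable under the stabilizer of $y$ in $G_0$, with associated graded module $\bigoplus_PL_P\otimes H^*(P_y)$. It is purely even by \cite{DLP}. So if $L_P\neq0$, the stalks of $P$ lie in degrees congruent to $d_P$ modulo $2$. For $\sigma\in G_0$ of finite order fixing $y$, we obtain
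\begin{equation}\label{eqn KL hecke}
[E_y]_\sigma=\sum_P(-1)^{d_P}\tr(\sigma,P_y)\,[L_P].
\end{equation}

\begin{definition}\label{def eta}
Let $\sigma\in G$ be an element of finite order which centralizes $\psi$. The \emph{Arthur character} attached to $(\psi,\sigma)$ is
\[ \eta_{\psi,\sigma}=\sum_P(-1)^{d_P}\tr(\sigma,\Phi_\psi P)\,[L_P].\]
In particular $\eta_{\psi,1}=\eta_\psi$.
\end{definition}

\subsection{$p$-adic groups}\label{ss padic}
Let $\mathbf G$ be a quasi-split connected reductive group over a $p$-adic field $F$, and let $\Psi:W_F\times\SL_2\times\SL_2\to{}^L\mathbf G$ be an Arthur parameter. Let $J$ be the centralizer of $\Psi(W_F)$ in the dual group. Take $G=J^\circ$, and let $\psi$ be the restriction of $\Psi$ to $\SL_2\times\SL_2$. The variety of Langlands parameters with the infinitesimal parameter of $\Psi$ is $\g_1$, with the action of $Z_J(s)$ (\cite{CFMMX}, \cite[Section 3]{CO}). Each component of the centralizer $Z_J(\psi)$ contains an element $\sigma$ of finite order, and $\sigma$ acts on $G$ as a symmetry of $\psi$. The group of components is $A_\psi$.

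An enhanced local Langlands correspondence attaches an irreducible representation $\pi_P$ of a pure inner form of $\mathbf G$ to each simple $Z_J(s)$-equivariant perverse sheaf $P$. It attaches a standard representation $I(y,\rho)$ to a point $y\in\g_1$ and an irreducible representation $\rho$ of the component group of its stabilizer. The Arthur character $\eta_{\Psi,\sigma}$ is given by Definition \ref{def eta} with $\pi_P$ in place of $L_P$. We omit the Kottwitz signs, which are constant on each pure inner form. The \emph{Kazhdan-Lusztig identity} is the statement
\begin{equation}\label{eqn KL}
[I(y,\rho):\pi_P]=(-1)^{d_P}\sum_j(-1)^j\,[H^j(P_y):\rho].
\end{equation}
It is known in many cases, including unipotent representations \cite{Lu2, So}. It is used only in Corollary \ref{cor standard}(2) and Remark \ref{rmk elliptic}.

\section{Characteristic classes of the orbits}\label{s csm}

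In this section $s$ is any rational cocharacter, as in Section \ref{ss notation}.

\subsection{Chern-Schwartz-MacPherson classes}
Let $X$ be a smooth quasi-projective $T$-variety. Let $\C^\times$ scale the fibres of $T^*X$ with weight $z$, and let $\iota$ be the zero section. For a $T$-invariant constructible function $\varphi$, put
\[ \csm(\varphi)=\iota^*[\CC(\varphi)]\in H^*_{T\times\C^\times}(X)=H_T^*(X)[z].\]
Thus $\csm(1_X)=\prod_i(x_i-z)$, where the $x_i$ are the equivariant Chern roots of $TX$. Like the characteristic cycle, $\csm$ is compatible with open restriction and with exterior products. By \cite[Theorem 4.3]{AMSS}, it is the equivariant Chern-Schwartz-MacPherson class of \cite{Oh}, made homogeneous with the variable $-z$. In particular, it commutes with proper equivariant direct images.

For $X=\g_1$, the class $\csm(\varphi)$ is a polynomial function of $(\lambda,z)\in\ft\times\C$. We set
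\[ \ssm(\varphi)=\frac{\csm(\varphi)}{\prod_{\alpha\in R_1}(\alpha-z)} .\]
This rational function can be restricted to any line $\{\lambda\}\times\C$.

\subsection{The open orbit}\label{ss open}
Suppose that there is a homogeneous triple $(y_0,h,f_0)$ with $s-h/2\in\fz(\g)$. Let $n=\dim\g_1$. Consider the closed subscheme
\[ Z=\{(y,\xi,t)\in\g_1\times\g_{-1}\times\C:[y,\xi]=th\},\]
and let $\Gamma$ be the closure of $Z\cap\{t\neq0\}$, with its reduced structure.

\begin{lemma}\label{lem limit}
The variety $\Gamma$ is irreducible of dimension $n+1$. The cycle $(-1)^n\CC(1_{\g_1^\circ})$ is the divisor of the function $t$ on $\Gamma$.
\end{lemma}

\begin{proof}
The eigenvalues of $\ad s$ are half-integers. Choose bases of the eigenspaces, and define a polynomial on $\g_1$ by
\[ D(y)=\prod_{i>0}\det\big((\ad y)^{2i}:\g_{-i}\to\g_i\big)^{2i}.\]
It is a $G_0$-semi-invariant, and $D(y_0)\neq0$ by $\mathfrak{sl}_2$-theory. If $D(y)\ne0$, the factor $i=1$ shows that $[\g_0,y]=\g_1$. Hence $\g_1^\circ=\{D\neq0\}$. For $y\in\g_1^\circ$, regard $\xi_y=d\log D(y)$ as an element of $\g_{-1}$. Differentiating the character of $D$ gives, for $a\in\g_0$,
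\[ \kappa(a,[y,\xi_y])=\kappa([a,y],\xi_y)=\sum_i2i\,\tr(\ad a,\g_i)=\kappa(a,h),\]
where $i$ runs over all the eigenvalues of $\ad s$. Both $[y,\xi_y]$ and $h$ lie in $\g_0\cap[\g,\g]$. Therefore $[y,\xi_y]=h$.

Conversely, let $(y,\xi,t)\in Z$ with $t\neq0$. Then $(y,h,\xi/t)$ is a homogeneous triple. So $y\in\g_1^\circ$ and $\ad y$ is injective on $\g_{-1}$, which forces $\xi=t\xi_y$. Thus the fibre of $\Gamma$ over $t\neq0$ is the graph of $t\,d\log D$ on $\{D\ne0\}$. This gives the first assertion.

Ginzburg's theorem \cite[Theorem 3.2]{Gi} says that, for a nonzero regular function $D$ on a smooth connected variety of dimension $n$, the cycle $(-1)^n\CC(1_{\{D\neq0\}})$ is the specialization at $t=0$ of these graphs. This is the second assertion.
\end{proof}

Now let $M$ be a residual Levi subgroup, and let $y$ lie in the open $M_0$-orbit $\m_1^\circ\subset\m_1$. The centralizer of $y$ in $\m_0$ contains $\fz(\m)$ and has dimension $\dim\m_0-\dim\m_1=\dim\fz(\m)$. Hence
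\begin{equation}\label{eqn residual}
\{a\in\m_0:[a,y]=0\}=\fz(\m).
\end{equation}
In particular, any homogeneous triple $(y,h,f)$ in $\m$ satisfies $s-h/2=\nu_M\in\fz(\m)$.

\begin{proposition}\label{prop open}
If $M$ is residual, then on $\m_1$ we have
\[ \csm(1_{\m_1^\circ})=(-z)^{l(M)}\prod_{\alpha\in R_M\cap R_0}(\alpha-z).\]
\end{proposition}

\begin{proof}
We may assume $M=G$. Then Lemma \ref{lem limit} applies, and $\g_0'=\g_0\cap[\g,\g]$ has dimension $n$. The scheme $Z$ is cut out by $n$ equations in a space of dimension $2n+1$, so its components have dimension at least $n+1$. By \eqref{eqn commuting}, its fibre $Z_0$ over $t=0$ has dimension $n$. So no component lies in $Z_0$, and $Z$ is a complete intersection with support $\Gamma$.

For $y\in\g_1^\circ$, the injective map $\ad y:\g_{-1}\to\g_0'$ is bijective. Hence $Z$ is smooth where $t\neq0$. A generically reduced complete intersection is reduced, so $Z=\Gamma$ as schemes. By Lemma \ref{lem limit},
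\[ \CC(1_{\g_1^\circ})=(-1)^n[Z_0].\]
The scheme $Z_0$ is the zero scheme of the map $T^*\g_1\to\g_0'$, $(y,\xi)\mapsto[y,\xi]$, and it has the expected codimension. This map is equivariant when $\C^\times$ acts on $\g_0'$ with weight $z$. So the class of $Z_0$ is the Euler class $z^{l(G)}\prod_{\alpha\in R_0}(z+\alpha)$. The formula follows from $n=l(G)+|R_0|$ and $R_0=-R_0$.
\end{proof}

\subsection{Induction from residual Levi subgroups}
Let $Q=MU$ be any parabolic subgroup whose Levi factor $M\supset T$ is residual. The set $\m_1^\circ+\fu_1$ is open and $Q_0$-stable in $\fq_1$. Put
\[ Y=G_0\times_{Q_0}\fq_1,\qquad Y^\circ=G_0\times_{Q_0}(\m_1^\circ+\fu_1).\]
The action map $p:Y\to\g_1$ is proper. Let $\varphi_Q=p_*1_{Y^\circ}$, so that $\varphi_Q(y)$ is the Euler characteristic of $p^{-1}(y)\cap Y^\circ$. Let $W_{0,M}$ be the Weyl group of $M_0$.

\begin{proposition}\label{prop induced}
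We have $\displaystyle\ssm(\varphi_Q)=\sum_{w\in W_0/W_{0,M}}w\big(b_M\,c_{R\setminus R_Q}\big)$.
\end{proposition}

\begin{proof}
Let $\fu^-$ be the nilradical opposite to $\fu$. Its roots are $R\setminus R_Q$. The $T$-fixed points of $Y$ are the points $[w,0]$ with $w\in W_0/W_{0,M}$. The point $[1,0]$ has a $T$-stable open neighbourhood $\fu_0^-\times\m_1\times\fu_1$, which meets $Y^\circ$ in $\fu_0^-\times\m_1^\circ\times\fu_1$. So the restriction of $\csm(1_{Y^\circ})$ to this point is
\[ \csm(1_{\m_1^\circ})\prod_{\fu_0^-\oplus\fu_1}(\alpha-z),\]
where a product indexed by a subspace runs over its roots. The localization formula for $p_*$ gives
\[ \csm(\varphi_Q)=\sum_{w\in W_0/W_{0,M}}w\bigg(\csm(1_{\m_1^\circ})\prod_{\fu_0^-\oplus\fu_1}(\alpha-z)\cdot\frac{\prod_{\g_1}\alpha}{\prod_{\fu_0^-\oplus\fq_1}\alpha}\bigg).\]
Divide by the $W_0$-invariant polynomial $\prod_{\g_1}(\alpha-z)$ and use Proposition \ref{prop open}.
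\end{proof}

Adapted parabolic subgroups with a given Levi factor $M$ exist: take the one defined by a generic real element of $\fz(\m)$ close to $-\nu_M$. Part (1) below is a graded form of the Bala-Carter classification (compare \cite{Vi}).

\begin{proposition}\label{prop orbits}
\begin{enumerate}
\item The map $M\mapsto\cO_M=G_0\cdot\m_1^\circ$ is a bijection from the $W_0$-classes of residual Levi subgroups to the $G_0$-orbits in $\g_1$.
\item If $Q$ is adapted, then $\varphi_Q=[\Stab_{W_0}(R_M):W_{0,M}]\cdot1_{\cO_M}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(y,h,f)$ be a homogeneous triple. Let $S$ be a maximal torus of its centralizer in $G_0$, which is a reductive group, and let $M=Z_G(S)$. After conjugating by $G_0$ we may assume $S\subset T$. The element $\nu_y$ is central in the Lie algebra of that centralizer, so it lies in $\operatorname{Lie}S$. An element of $\m$ which commutes with the triple therefore commutes with $s$, and hence lies in $\operatorname{Lie}S$. It follows that the centralizer of the triple in $\m$ is $\operatorname{Lie}S=\fz(\m)$. Since $\ad s=\ad(h/2)$ on $\m$, $\mathfrak{sl}_2$-theory gives $\dim\m_0-\dim\m_1=\dim\fz(\m)$ and $y\in\m_1^\circ$. So the map in (1) is surjective.

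Now let $M$ be residual and $y\in\m_1^\circ$. Let $S$ be the connected centre of $M$, and let $H$ be the stabilizer of $y$ in $G_0$. By \eqref{eqn residual}, $S$ is a maximal torus of $H$. So the orbit $\cO_M$ determines $M=Z_G(S)$ up to $G_0$-conjugacy. Since the maximal tori of $M_0$ are conjugate, it determines $M$ up to $W_0$-conjugacy. This proves (1).

For (2), complete $y$ to a homogeneous triple $(y,h,f)$ in $\m$. Each eigenspace of $\ad\nu_M$ in $\fu$ is a module for this triple, and its eigenvalue $q$ satisfies $q\le0$. The parts of degree $0$ and $1$ of this eigenspace are the $h$-weight spaces of weights $-2q\geq 0$ and $2-2q$. Hence $[\fu_0,y]=\fu_1$. The orbit $U_0\cdot y$ is thus open in $y+\fu_1$. It is also closed, because $U_0$ is unipotent. So $\m_1^\circ+\fu_1$ is a single $Q_0$-orbit. It follows that $Y^\circ=G_0/(H\cap Q_0)$ and
\[ \varphi_Q=\chi\big(H/(H\cap Q_0)\big)\cdot1_{\cO_M}.\]
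We compute this Euler characteristic on the fixed points of $S$. The torus $S$ is maximal in $H\cap Q_0$, and its normalizer in $Q_0$ is $M_0$. So the fixed point set is $\Norm_H(S)/(H\cap M_0)$. This group embeds in $\Norm_{G_0}(M)/M_0$. The embedding is onto, because $\Norm_{G_0}(M)$ preserves $\m_1^\circ=M_0\cdot y$. Finally, $\Norm_{G_0}(M)/M_0\cong\Stab_{W_0}(R_M)/W_{0,M}$.
\end{proof}

Propositions \ref{prop induced} and \ref{prop orbits} give the class of every orbit.

\begin{corollary}\label{cor ssm orbit}
For $M$ residual and $Q$ adapted,
\[ \ssm(1_{\cO_M})=\frac1{|\Stab_{W_0}(R_M)|}\sum_{w\in W_0}w\big(b_M\,c_{R\setminus R_Q}\big).\]
\end{corollary}

\section{The character formula}\label{s formula}

From now on $s$ and $\nu$ come from an Arthur parameter $\psi$.

\subsection{Microlocal multiplicities as special values}

\begin{theorem}\label{thm local}
Let $\varphi$ be a $G_0$-invariant function on $\g_1$. Then $\ssm(\varphi)(\nu,z)/c_\psi(z)$ is a polynomial in $z$, and
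\[ \chi_\psi(\varphi)=\ev_\psi(\ssm(\varphi)).\]
\end{theorem}

\begin{proof}
Let $A=\C^\times\times\C^\times$ act on $T^*\g_1$. The first factor acts through the cocharacter $h_2$ of $T$, and the second scales the fibres. Write $H_A^*(\mathrm{pt})=\C[u,z]$, where $u$ is chosen so that a root $\alpha$ restricts to $\alpha(\nu)u$. Each $\Lambda_\cO$ has a class $[\Lambda_\cO]\in H_A^*(T^*\g_1)=\C[u,z]$, and
\begin{equation}\label{eqn expand}
\csm(\varphi)(u\nu,z)=\sum_\cO(-1)^{\dim\cO}\chi_\cO(\varphi)\,[\Lambda_\cO].
\end{equation}

The point $e_1$ is fixed by $A$. So the cotangent fibre $F=\{e_1\}\times\g_{-1}$ and the conormal space $F'\subset F$ are representations of $A$. The quotient $F/F'$ is the cotangent space of $\cO_\psi$ at $e_1$. Its Euler class is
\[ \varepsilon(u,z)=\prod_{d'}(z-d'u),\]
where $d'$ runs over the eigenvalues of $\ad\nu$ on $[\g_0,e_1]$.

The class $[\Lambda_\cO]$ lifts to cohomology with supports in $\Lambda_\cO$. Its restriction to $F$ is the same polynomial, and it lifts to cohomology with supports in $C_\cO=\Lambda_\cO\cap F$. By \eqref{eqn commuting}, we have $C_\cO\subset F'$. By the Thom isomorphism, the restricted class is the Gysin image of a class on $F'$ with supports in $C_\cO$. Thus
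\[ [\Lambda_\cO]=\varepsilon(u,z)\,p_\cO(u,z),\]
where $p_\cO\in H_A^*(F')=\C[u,z]$ restricts to zero on $F'\setminus C_\cO$.

Suppose $\cO\neq\cO_\psi$. By Lemma \ref{lem arthur}(2), the point $(e_1,f_2)$ lies in $F'\setminus C_\cO$. It is fixed by the subtorus $\{(a,a^2)\}\subset A$, on which $z=u$. Restricting $p_\cO$ to this point and this subtorus gives $p_\cO(u,u)=0$.

Suppose $\cO=\cO_\psi$. Near the fixed point $(e_1,0)$, the variety $\Lambda_{\cO_\psi}$ is the conormal bundle of a smooth subvariety. It is smooth there, with normal space $N_\psi\oplus F/F'$. Hence $p_{\cO_\psi}=\prod_d(du)$, where $d$ runs over the eigenvalues of $\ad\nu$ on $N_\psi$.

Put $u=1$ in \eqref{eqn expand}, and note that $\varepsilon(1,z)=(-1)^{\dim\cO_\psi}\prod_{d'}(d'-z)$. All the $d$ are nonzero by Lemma \ref{lem arthur}(1). We conclude that
\[ \frac{\csm(\varphi)(\nu,z)}{\prod_{d'}(d'-z)\ \prod_dd}\]
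is a polynomial in $z$ whose value at $z=1$ is $\chi_\psi(\varphi)$. Since
\[\prod_{\alpha\in R_1}(\alpha(\nu)-z)=\prod_{d'}(d'-z)\prod_d(d-z),\]
this polynomial equals $\ssm(\varphi)(\nu,z)\prod_d(1-z/d)$. Lemma \ref{lem arthur}(1) completes the proof.
\end{proof}

\subsection{Expansion in standard modules}
Recall that the numbers $a(\psi,M)$ are defined by \eqref{eqn a}.

\begin{theorem}\label{thm main}
\begin{enumerate}
\item For every residual Levi subgroup $M$, we have $\chi_\psi(1_{\cO_M})=a(\psi,M)$. In particular, $a(\psi,M)$ is an integer and does not depend on the adapted parabolic subgroup.
\item Let $\sigma$ be a symmetry of $\psi$, let $\cF$ be a constructible complex, and let $\tau:\cF\to\sigma^*\cF$ be a morphism. Then
\[ \tr(\tau,\Phi_\psi\cF)=\sum_Ma^\sigma(\psi,M)\,\tr(\tau,\cF_{y_M}),\]
where $M$ runs over the classes of residual Levi subgroups of $G^\sigma$, and $y_M\in\m_1^\circ$.
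\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{thm local} and Corollary \ref{cor ssm orbit}. For (2), Lemma \ref{lem fixed} and Proposition \ref{prop orbits}(1) for $G^\sigma$ give $\varphi_\tau=\sum_M\varphi_\tau(y_M)1_{\cO_M}$. Apply $\chi_\psi^\sigma$, and use Lemma \ref{lem fixed} and part (1) for $G^\sigma$.
\end{proof}

For a simple equivariant perverse sheaf $P$, part (2) computes the multiplicity $m_\psi(P)$, and the character of $A_\psi$ on $\Phi_\psi P$, from the ordinary stalks of $P$. Summing over $P$ gives the following result, which contains Theorem \ref{thm intro main}.

\begin{corollary}\label{cor standard}
Let $M$ run over the classes of residual Levi subgroups of $G^\sigma$.
\begin{enumerate}
\item For $\sigma\in G$ of finite order centralizing $\psi$,
\[ \eta_{\psi,\sigma}=\sum_Ma^\sigma(\psi,M)\,[E_{y_M}]_\sigma .\]
\item In the setting of Section \ref{ss padic}, assume \eqref{eqn KL}. For $\sigma\in Z_J(\psi)$ of finite order,
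\[ \eta_{\Psi,\sigma}=\sum_Ma^\sigma(\psi,M)\sum_\rho\tr\rho(\sigma)\,[I(y_M,\rho)].\]
\end{enumerate}
\end{corollary}

\begin{proof}
Substitute Theorem \ref{thm main}(2) into Definition \ref{def eta} and exchange the two sums. Then use \eqref{eqn KL hecke} for (1) and \eqref{eqn KL} for (2).
\end{proof}

\subsection{Weights}
Let $\sigma\in G$ have finite order and centralize $\psi$. It lies in the centralizer of $h_1$ and $h_2$, which is connected. So we may choose $T$ to contain $\sigma$. The roots of $G^\sigma$ are then $R^\sigma=\{\alpha\in R:\alpha(\sigma)=1\}$.

\begin{theorem}\label{thm weights}
We have
\[ \ch\eta_{\psi,\sigma}=\sum_{\gamma\in Ws}\ev^\sigma_\psi\Big(\sum_{w\in W,\ ws=\gamma}c_{R^\sigma\cap w^{-1}R^+}\Big)\,e^\gamma .\]
\end{theorem}

\begin{proof}
For $y\in\g_1^\sigma$, let $\varphi_\gamma(y)$ be the trace of $\sigma$ on $(E_y)_\gamma$. By Corollary \ref{cor standard}(1) and Theorem \ref{thm main}(1), the coefficient of $e^\gamma$ in $\ch\eta_{\psi,\sigma}$ is $\chi^\sigma_\psi(\varphi_\gamma)$. By \eqref{eqn weight space}, the evenness of $E_y$ and the Lefschetz formula,
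\[ \varphi_\gamma(y)=\chi(\cB_y\cap\cB_\gamma^\sigma).\]
The variety $\cB_\gamma^\sigma$ is the disjoint union of the $G_0^\sigma$-orbits of the points $w^{-1}\fb$. Here $w$ runs over the elements with $ws=\gamma$, modulo right multiplication by the Weyl group of $R_0\cap R^\sigma$. The orbit of $w^{-1}\fb$ contributes to $\varphi_\gamma$ the function $\varphi_Q$ attached to the Borel subgroup $Q=w^{-1}Bw\cap G^\sigma$ of $G^\sigma$. Its Levi factor $T$ is residual, $b_T=1$, and $R^\sigma\setminus R_Q=R^\sigma\cap w^{-1}R^+$. Proposition \ref{prop induced} for $G^\sigma$ gives
\[ \ssm^\sigma(\varphi_\gamma)=\sum_{ws=\gamma}c_{R^\sigma\cap w^{-1}R^+}.\]
Now apply Theorem \ref{thm local} to $G^\sigma$.
\end{proof}

\begin{remark}
If $\nu$ vanishes on a root of $R_0$, the individual terms of these Weyl group sums can have poles along $\lambda=\nu$, so one must add them before restricting. After multiplication by $\prod_{R_1}(\alpha-z)$, each sum is a divided difference of a product of linear forms. The map $\ev_\psi$ sets $\lambda=\nu$ in this polynomial and extracts one Taylor coefficient at $z=1$, up to an explicit constant.
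\end{remark}

\subsection{Examples}

\begin{example}\label{ex speh}
Let $G=\SL_{ab}$, and let $\psi$ be the tensor product of the irreducible representations of dimensions $a$ and $b$. The weights of $(h_1/2,h_2/2)$ on $\C^{ab}$ are the boxes $(p,q)$ of a rectangle, with $b$ rows indexed by $q$. An element $w\in W$ is an ordering of the boxes, and $ws$ lists the numbers $p+q$ in that order. The set $w^{-1}R^+$ consists of the differences of an earlier and a later box. No root of $R_0$ vanishes on $\nu$, so Theorem \ref{thm intro weights} can be evaluated term by term.

The term of $w$ vanishes at $\lambda=\nu$ unless each $(p,q)$ precedes $(p+1,q)$. Assume this, and fix two adjacent rows $q$ and $q+1$. Let $I_q$ be the set of $p$ such that $(p,q+1)$ precedes $(p,q)$. Let $I'_q$ be the set of $p$ such that $(p,q+1)$ precedes $(p+1,q)$. Since $c_\psi^{-1}$ has a zero of order $b-1$ at $z=1$, the term vanishes there to order $\sum_q(1+|I_q'|-|I_q|)$.

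View $I_q$ as a set of vertices, and $I_q'$ as a set of edges $\{p,p+1\}$, of a path with $a$ vertices. Every edge which meets $I_q$ lies in $I_q'$. So $|I_q|\le|I_q'|+1$, with equality only if $I_q$ contains all the vertices. Thus only the orderings in which each $(p,q+1)$ precedes $(p,q)$ survive. These are the standard Young tableaux of the rectangle. For such an ordering, a root of $R_0\cup R_1$ lies in $w^{-1}R^+$ exactly when it is positive on $\nu$, so the term equals $1$. Therefore
\[ \ch\eta_\psi=\sum_{w\text{ standard}}e^{ws},\]
which is the formal character of the Speh module. This agrees with \cite{CR}.
\end{example}

\begin{example}
Let $G$ be of type $G_2$, with long simple root $\alpha$ and short simple root $\beta$. Let $\alpha(s)=1$ and $\beta(s)=0$. Then $R_0=\{\pm\beta\}$ and $R_1=\{\alpha_i=\alpha+i\beta:0\le i\le3\}$. The nontrivial element of $W_0$ sends $\alpha_i$ to $\alpha_{3-i}$. There are four classes of residual Levi subgroups, with root systems $\emptyset$, $\{\pm\alpha_0\}$, $\{\pm\alpha_2\}$ and $R$. For the last three, the functions $b_Mc_{R\setminus R_Q}$, multiplied by $\prod_i(\alpha_i-z)$, are
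\[ -z\,\alpha_1\alpha_2\alpha_3\,\frac{\beta-z}{\beta},\qquad -z\,\alpha_0\alpha_1(\alpha_3-z)\,\frac{\beta+z}{\beta},\qquad z^2(z^2-\beta^2).\]
There are four Arthur parameters. The polynomials $\ssm(1_{\cO_M})(\nu,z)/c_\psi(z)$ are as follows.
\[
\begin{array}{c|cccc}
(\alpha_i(\nu))_i&\emptyset&\{\pm\alpha_0\}&\{\pm\alpha_2\}&R\\ \hline
(1,1,1,1)&1&3z^2-2z&-4z^3+3z^2-2z&z^4\\
(0,\frac12,1,\frac32)&0&1&-2z&\frac13z(2z+1)\\
(1,\frac12,0,-\frac12)&0&0&1&-z\\
(0,0,0,0)&0&0&0&1
\end{array}
\]
At $z=1$ the rows become $(1,1,-3,1)$, $(0,1,-2,1)$, $(0,0,1,-1)$ and $(0,0,0,1)$. These are the coefficients of the standard modules for the four packets studied in \cite{CFZ}. As a check, each row of the table adds up to $c_\psi(z)^{-1}$, as it must because $\ssm(1_{\g_1})=1$.
\end{example}

\section{Twisted Euler-Poincar\'e pairing of Arthur modules}\label{s EP}

\subsection{The tempered term}
The coefficient of the open orbit has a simple value.

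\begin{proposition}\label{prop tempered}
We have $\chi_\psi(1_{\g_1^\circ})=(-1)^{\dim N_\psi}$.
\end{proposition}

\begin{proof}
We use Section \ref{ss open} with $h=h_1+h_2$. Consider the curve
\[ t\mapsto(e_1+te_2,\ f_2+tf_1,\ t).\]
It lies in $Z$, because $[e_1+te_2,f_2+tf_1]=t(h_1+h_2)$. Hence it lies in $\Gamma$, and so does its initial point $x=(e_1,f_2,0)$.

The map $(y,\xi)\mapsto[y,\xi]$ is the moment map for $G_0$. Its rank at a point is the dimension of the orbit of that point. At $(e_1,f_2)$ this is $n$, by Lemma \ref{lem arthur}(2). So the Zariski tangent space of $Z$ at $x$ has dimension at most $n+1=\dim\Gamma$. It follows that $Z$ is smooth at $x$ and coincides with $\Gamma$ near $x$. The curve shows that $dt\neq0$ on $T_x\Gamma$. Thus the divisor of $t$ is smooth and reduced at $x$. By Lemmas \ref{lem limit} and \ref{lem arthur}(2), the variety $\Lambda_{\cO_\psi}$ occurs in $(-1)^n\CC(1_{\g_1^\circ})$ with multiplicity one. This is the assertion, since $\dim N_\psi=n-\dim\cO_\psi$.
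\end{proof}

\subsection{Arthur modules}

\begin{definition}
The \emph{Arthur module} of $\psi$ is the $\mathbb Z/2$-graded $\HH$-module
\[ \cM_\psi=E_s(\mathcal D_\psi,\cL_\psi)=\cM_\psi^+\oplus\cM_\psi^- .\]
In classes, traces and pairings, its odd part $\cM_\psi^-$ is counted with a minus sign.
\end{definition}

Let $\sigma\in G$ have finite order and centralize $\psi$. By \eqref{eqn weight space} and Lemma \ref{lem fixed}, the coefficient of $e^\gamma$ in $\ch[\cM_\psi]_\sigma$ is the number $\chi^\sigma_\psi(\varphi_\gamma)$ in the proof of Theorem \ref{thm weights}. Hence $[\cM_\psi]_\sigma=\eta_{\psi,\sigma}$. Also $\dim\cM_\psi^++\dim\cM_\psi^-=\sum_Pm_\psi(P)\dim L_P$ by \eqref{eqn weight space}. So nothing cancels between the two parts, and the composition factors of $\cM_\psi$ are exactly the members of the packet.

Now let $\sigma$ be any symmetry of $\psi$. It induces an automorphism $\delta$ of the based root datum, and hence of $V$, $W$ and $\HH$. A \emph{$\delta$-module} is a finite-dimensional $\HH$-module $X$ with a linear automorphism $\sigma_X$ such that $\sigma_X(hx)=\delta(h)\sigma_X(x)$ for $h\in\HH$ and $x\in X$. Every finite-dimensional $\HH\rtimes\langle\delta\rangle$-module is a $\delta$-module. By naturality, $\sigma$ makes $E_s(X,X')$ a $\delta$-module whenever it fixes $s$ and preserves $X$ and $X'$. This applies to $\cM_\psi$ and to $E_e$.

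\begin{lemma}\label{lem W character}
Let $s'$ be a rational cocharacter fixed by $\sigma$, and let $X'\subset X$ be $\sigma$-stable compact semialgebraic subsets of the $1$-eigenspace of $\ad s'$. For $w\in W$,
\[ \tr\big(t_w\sigma,E_{s'}(X,X')\big)=\tr\big(t_w\sigma,R\Gamma(X,X';\pi_*\C)\big).\]
\end{lemma}

\begin{proof}
The finite group $W\rtimes\langle\sigma\rangle$ acts on the finitely generated graded $\C[r]$-module $C=H^*_{A_{s'}}(X,X';\pi_*\C)$. By the Gysin sequence, the right side is the alternating trace on $C/rC$ minus the alternating trace on the kernel of $r$. The torsion submodule of $C$ is finite-dimensional and $r$ has even degree, so the torsion contributes zero. It also contributes zero to $C/(r-1)C$. The quotient by the torsion is equivariantly free, so its fibres at $r=0$ and $r=1$ have the same character.
\end{proof}

\subsection{Comparison with the tempered module}
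Let $X$ and $Y$ be $\delta$-modules. By the Koszul type resolution of \cite[Section 3]{Ch}, the groups $\Ext^i_\HH(Y,X)$ are the cohomology of a complex with terms $\Hom_W(Y\otimes\wedge^iV,X)$. The map
\[ \delta^*:f\mapsto\sigma_X\circ f\circ(\sigma_Y\otimes\wedge^i\delta)^{-1}\]
commutes with the differential. As in \cite[Section 4]{Ch}, put
\[ \EP^\delta_\HH(Y,X)=\sum_i(-1)^i\tr\big(\delta^*,\Ext^i_\HH(Y,X)\big).\]
This trace can be computed on the complex. Averaging over $W$ shows that, for fixed $Y$, it is a linear function of the numbers $\tr(t_w\sigma_X,X)$, $w\in W$.

\begin{theorem}\label{thm EP}
Let $\sigma$ be a symmetry of $\psi$ which induces $\delta$. For every $\delta$-module $Y$,
\[ \EP^\delta_\HH(Y,\cM_\psi)=(-1)^{\dim N_\psi^\sigma}\,\EP^\delta_\HH(Y,E_e).\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm main}(2) to the restriction of $\pi_*\C$ to $\g_1$, with $\tau=t_w\sigma$. With Lemma \ref{lem W character}, this gives
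\[ \tr(t_w\sigma,\cM_\psi)=\sum_Ma^\sigma(\psi,M)\,\tr(t_w\sigma,E_{y_M})\qquad(w\in W).\]
By linearity,
\[ \EP^\delta_\HH(Y,\cM_\psi)=\sum_Ma^\sigma(\psi,M)\,\EP^\delta_\HH(Y,E_{y_M}).\]
The open orbit in $\g_1^\sigma$ contains $e$. Its coefficient is $(-1)^{\dim N_\psi^\sigma}$, by Proposition \ref{prop tempered} for $G^\sigma$. It remains to show that $\EP^\delta_\HH(Y,E_y)=0$ when $y\in\g_1^\sigma$ is not in the open orbit.

Choose a homogeneous triple for $y$ in $\g^\sigma$. Then $\nu_y$ is fixed by $\sigma$, and $\nu_y\neq0$ by Section \ref{ss notation}. For $t\in\mathbb Q$, the rational cocharacter $s_t=s+t\nu_y$ is fixed by $\sigma$ and satisfies $[s_t,y]=y$. By Lemma \ref{lem W character}, the traces of the elements $t_w\sigma$ on $X_t=E_{s_t}(\{y\},\emptyset)$ do not depend on $t$. Hence $\EP^\delta_\HH(Y,X_t)$ does not depend on $t$.

The elements $s_t$ are distinct and lie in one Cartan subalgebra, so they represent infinitely many central characters. Choose $t$ such that $s_t$ is not the central character of any composition factor of $Y$. Then all the groups $\Ext^i_\HH(Y,X_t)$ vanish. Since $X_0=E_y$, the proof is complete.
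\end{proof}

\begin{example}
In Example \ref{ex speh}, $\cM_\psi$ is the Speh module. The image of $\psi$ preserves a nondegenerate symmetric or alternating form. The corresponding involution $\sigma$ of $\SL_{ab}$ induces $\theta=-w_0$. The Jordan blocks of $e$ have the distinct sizes $a+b-1,a+b-3,\dots,|a-b|+1$, so $E_e$ is a rigid module in the sense of \cite[Section 5]{Ch}. By that section, $\EP^\theta_\HH(E_e,E_e)=2^{\min(a,b)-1}$. The pairing $\EP_\HH^\theta$ is symmetric by \cite[Section 4]{Ch}. Applying Theorem \ref{thm EP} in each variable gives
\[ \EP^\theta_\HH(\cM_\psi,\cM_\psi)=2^{\min(a,b)-1}.\]
\end{example}

\begin{remark}\label{rmk elliptic}
In Corollary \ref{cor standard}(2), every $y_M$ outside the open orbit has a nonzero $\nu_{y_M}\in[\g,\g]$. So its Langlands parameter is not essentially tempered. If the Langlands correspondence is compatible with the Langlands classification, the representations $I(y_M,\rho)$ are then properly induced. By Proposition \ref{prop tempered}, on regular elliptic elements the character of $\eta_{\Psi,\sigma}$ equals that of the tempered virtual representation
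\[ (-1)^{\dim N_\psi^\sigma}\sum_\rho\tr\rho(\sigma)\,[I(e,\rho)].\]
\end{remark}

\end{document}
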